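\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\myo}{\mathcal{O}}
\DeclareMathOperator{\ai}{Ai}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Characteristic Polynomials at the Edge]{A Short Proof of the Edge Asymptotics for Characteristic Polynomials of Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of K\"osters' theorems on the second-order correlation function of the characteristic polynomial of a Hermitian or real-symmetric Wigner matrix at the edge of the spectrum. After centering the cycles in the Leibniz formula, the correlation function becomes a single sum of products of Hermite polynomials. At the edge, this is a Riemann sum for the limiting kernel.
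\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Results}

Let $Q$ be a probability distribution on $\rr$ with mean zero and finite fourth moment $b$, and let $\xi_{ij}$ $(i\le j)$ and $\eta_{ij}$ $(i<j)$ be independent random variables with distribution $Q$. We consider two kinds of self-adjoint random matrices $X_N=(X_{ij})_{1\le i,j\le N}$.
\begin{itemize}
\item[(H)] \emph{Hermitian Wigner matrices}: $Q$ has variance $1/2$, $X_{ii}=\sqrt2\,\xi_{ii}$, and $X_{ij}=\overline{X_{ji}}=\xi_{ij}+\ii\eta_{ij}$ for $i<j$.
\item[(R)] \emph{Real-symmetric Wigner matrices}: $Q$ has variance $1$, $X_{ii}=\sqrt2\,\xi_{ii}$, and $X_{ij}=X_{ji}=\xi_{ij}$ for $i<j$.
\end{itemize}
In either case, write $D_N(\lambda):=\det(X_N-\lambda)$ and
$$
f_N(\mu,\nu):=\ee\big(D_N(\mu)\,D_N(\nu)\big)\qquad(\mu,\nu\in\rr)\,,
$$
and let $\sigma_N(\mu,\nu)$ be the correlation coefficient of $D_N(\mu)$ and $D_N(\nu)$. The edge of the spectrum is described by the scaling
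$$
\mu_N:=2\sqrt N+\mu N^{-1/6}\,,\qquad \nu_N:=2\sqrt N+\nu N^{-1/6}\,,
$$
and the limits are the kernels
\begin{align*}
\mathbb A(\mu,\nu)&:=\frac{\ai(\mu)\ai'(\nu)-\ai'(\mu)\ai(\nu)}{\mu-\nu}\,,\\
\mathbb B(\mu,\nu)&:=\frac{(\mu+\nu)\ai(\mu)\ai(\nu)-2\ai'(\mu)\ai'(\nu)+2\,\mathbb A(\mu,\nu)}{(\mu-\nu)^2}\,,
\end{align*}
where $\ai$ is the Airy function. Both are extended to $\mu=\nu$ by continuity.

The following results are due to \textsc{K\"osters} \cite[Theorems 1.1 and 1.3, Corollaries 1.2 and 1.4]{Ko2}. For Gaussian $Q$, the first theorem is classical and the second goes back to \textsc{Br\'ezin} and \textsc{Hikami}; see \cite{Ko2} for references. Our aim is a simpler proof under the same hypotheses.

\begin{theorem}\label{thm-H}
In case {\rm(H)}, for all $\mu,\nu\in\rr$,
$$
\lim_{N\to\infty}\frac{f_N(\mu_N,\nu_N)}{\sqrt{2\pi}\,N!\,N^{1/6}\exp(2N+(\mu+\nu)N^{1/3})}
=\exp(b-\tfrac34)\,\mathbb A(\mu,\nu)\,.
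$$
\end{theorem}

\begin{theorem}\label{thm-R}
In case {\rm(R)}, for all $\mu,\nu\in\rr$,
$$
\lim_{N\to\infty}\frac{f_N(\mu_N,\nu_N)}{\sqrt{2\pi}\,N!\,N^{1/2}\exp(2N+(\mu+\nu)N^{1/3})}
=\exp(\tfrac{b-3}{2})\,\mathbb B(\mu,\nu)\,.
$$
\end{theorem}

\begin{corollary}\label{cor}
Let $\mathbb K:=\mathbb A$ in case {\rm(H)} and $\mathbb K:=\mathbb B$ in case {\rm(R)}. For all $\mu,\nu\in\rr$,
$$
\lim_{N\to\infty}\sigma_N(\mu_N,\nu_N)=\frac{\mathbb K(\mu,\nu)}{\sqrt{\mathbb K(\mu,\mu)\,\mathbb K(\nu,\nu)}}\,.
$$
\end{corollary}

The proof in \cite{Ko2} starts from the exponential generating function of $f_N$. \textsc{G\"otze} and \textsc{K\"osters} \cite{GK} had computed it in case (H) by reducing five coupled recursions to a differential equation, and \textsc{K\"osters} \cite{Ko1} had adapted this to case (R). The coefficients are then extracted by a contour integral, whose central part and tails are estimated separately, and the limit is identified through an integral representation for a product of two Airy functions. Later, \textsc{Beck}, \textsc{Lv} and \textsc{Potechin} \cite{BLP} obtained the generating function in greater generality by enumerating the multigraphs formed by pairs of permutations. \textsc{Shcherbina} \cite{Sh} used Grassmann integration and steepest descent to treat correlation functions of any even order, in the Hermitian case with symmetric $Q$.

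The proof below uses none of these results. An orthogonality relation reduces the algebra to a count of single permutations by cycle type, for (H) and (R) at once. The analysis reduces to one Gaussian bound and dominated convergence. The corollary needs no further estimate.

Several ingredients have a history. Expansions of the characteristic polynomial of a graph in terms of cycles and matching polynomials are classical (see \textsc{Godsil} and \textsc{Gutman} \cite{GG}), and so is the fact that the Hermite polynomials count matchings (see \textsc{Heilmann} and \textsc{Lieb} \cite{HL}). A resummation of the cycle expansion over matchings also appears in recent work of \textsc{Koehler} and \textsc{Leung} \cite{KL} on Wigner matrices, and we claim no priority for this device. Centering to gain orthogonality is the idea behind \textsc{Hoeffding}'s decomposition \cite{Ho}. Proposition~\ref{prop-hermite} is a form of the Plancherel--Rotach asymptotics (see \textsc{Szeg\H{o}} \cite[Theorem 8.22.9]{Sz}), and passing from a sum of Hermite products to an Airy integral is a familiar step for the Gaussian Unitary Ensemble. The formula for $\mathbb A$ in Proposition~\ref{prop-airy} is well known (see \textsc{Tracy} and \textsc{Widom} \cite{TW}), and the diagonal case of both formulas is implicit in \cite{Ko2}. All of these facts are proved here in the form in which we need them.

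\section{Outline of the Proofs}

Put $(\alpha,\kappa):=(1,b-\tfrac34)$ in case (H) and $(\alpha,\kappa):=(2,\tfrac{b-3}2)$ in case (R). We shall use only that the entries $X_{ij}$, $i\le j$, are independent and centered, and that for $i\ne j$,
\begin{equation}\label{moments}
\ee X_{ii}^2=\alpha\,,\quad \ee|X_{ij}|^2=1\,,\quad \ee X_{ij}^2=\alpha-1\,,\quad \ee|X_{ij}|^4=1+\alpha+2\kappa\,.
\end{equation}
Define the monic Hermite polynomials $p_n$ and the numbers $\gamma_k$ by
\begin{equation}\label{defs}
p_n(\lambda):=\sum_{0\le m\le n/2}\binom n{2m}(2m-1)!!\,(-1)^m\lambda^{n-2m}\,,\qquad
\sum_{k\ge0}\gamma_kx^k:=\frac{e^{\kappa x^2}}{(1-x)^\alpha}\,,
\end{equation}
where $(-1)!!:=1$. The first step is an exact formula.

\begin{proposition}\label{prop-exact}
For all $\mu,\nu\in\rr$, we have $\ee D_N(\mu)=(-1)^Np_N(\mu)$ and
\begin{equation}\label{exact}
f_N(\mu,\nu)=N!\,\sum_{k=0}^N\gamma_k\,\frac{p_{N-k}(\mu)\,p_{N-k}(\nu)}{(N-k)!}\,.
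\end{equation}
\end{proposition}

By Mehler's formula, \eqref{exact} is equivalent to the generating functions of \cite{GK,Ko1}, but we shall prove it directly. Next, we need the behaviour of the individual terms at the edge. Throughout, $\eps:=N^{-1/3}$. For $0\le k\le N$, define $A_{N,k}(\mu)$ by
\begin{equation}\label{A-def}
p_{N-k}(\mu_N)=\sqrt{2\pi}\,N^{(N-k)/2+1/6}\exp(\tfrac12N+\mu N^{1/3})\,A_{N,k}(\mu)\,.
\end{equation}

\begin{proposition}\label{prop-hermite}
Fix $\mu\in\rr$. There is a constant $K$ such that $|A_{N,k}(\mu)|\le K\,2^{-k\eps}$ for all $N\ge1$ and $0\le k\le N$. If $N\to\infty$ and $k\eps\to t\in[0,\infty)$, then $A_{N,k}(\mu)\to\ai(\mu+t)$.
\end{proposition}

These two propositions turn $f_N(\mu_N,\nu_N)$ into a Riemann sum of mesh $\eps$. With
$$
c_N(\mu,\nu):=\Big(\sqrt{2\pi}\,N!\,N^{(2\alpha-1)/6}\exp\big(2N+(\mu+\nu)N^{1/3}\big)\Big)^{-1},
$$
the outcome is as follows.

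\begin{proposition}\label{prop-limit}
For all $\mu,\nu\in\rr$,
$$
\lim_{N\to\infty}c_N(\mu,\nu)\,f_N(\mu_N,\nu_N)=e^\kappa\int_0^\infty t^{\alpha-1}\ai(\mu+t)\ai(\nu+t)\,dt\,.
$$
The same limit holds with $f_N(\mu_N,\nu_N)$ replaced by the covariance of $D_N(\mu_N)$ and $D_N(\nu_N)$.
\end{proposition}

\begin{proposition}\label{prop-airy}
For all $\mu,\nu\in\rr$,
$$
\mathbb A(\mu,\nu)=\int_0^\infty\ai(\mu+t)\ai(\nu+t)\,dt\,,\qquad
\mathbb B(\mu,\nu)=\int_0^\infty t\ai(\mu+t)\ai(\nu+t)\,dt\,.
$$
\end{proposition}

Theorems \ref{thm-H} and \ref{thm-R} are the cases $\alpha=1$ and $\alpha=2$ of Propositions \ref{prop-limit} and~\ref{prop-airy}. Corollary~\ref{cor} follows from the statement about the covariance. Indeed, $c_N(\mu,\nu)^2=c_N(\mu,\mu)\,c_N(\nu,\nu)$, and the integrals in Proposition~\ref{prop-airy} are positive for $\mu=\nu$, since the entire function $\ai$ does not vanish on any interval.

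\section{The Proofs}

\begin{proof}[Proof of Proposition \ref{prop-exact}]
To a cycle $C=(i_1\,\dots\,i_\ell)$ of length $|C|=\ell$, attach the centered random variable
$$
Y_C:=\begin{cases}
-X_{i_1i_1}&\text{if }\ell=1,\\
1-|X_{i_1i_2}|^2&\text{if }\ell=2,\\
-X_{i_1i_2}X_{i_2i_3}\cdots X_{i_\ell i_1}&\text{if }\ell\ge3.
\end{cases}
$$
In the Leibniz formula for $\det(\lambda-X_N)$, each term is a product over the cycles of a permutation. Sign included, a cycle $C$ contributes $\lambda+Y_C$ if $|C|=1$, $-1+Y_C$ if $|C|=2$, and $Y_C$ otherwise. Multiply out these products. The cycles for which $Y_C$ is selected form a permutation $\pi$ of a subset $S\subset\{1,\dots,N\}$. The other $n=N-|S|$ points are split in an arbitrary way into singletons of weight $\lambda$ and pairs of weight $-1$. There are $\binom n{2m}(2m-1)!!$ such splittings with $m$ pairs, so their total weight is $p_n(\lambda)$. Thus
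\begin{equation}\label{expansion}
(-1)^ND_N(\lambda)=\sum_\pi p_{N-|\pi|}(\lambda)\,Y_\pi\,,\qquad Y_\pi:=\prod_{C\text{ cycle of }\pi}Y_C\,,
\end{equation}
where $\pi$ runs over all permutations of all subsets $S$, including the empty one, and $|\pi|:=|S|$.

Let $G(\pi)$ be the graph on $S$ with the edges $\{i,\pi(i)\}$, taken without orientation or multiplicity. Its components correspond to the cycles of $\pi$: they are loops, single edges and polygons. Up to sign, $Y_\pi$ is a product with one factor for each edge $\{i,j\}$, and this factor is a centered, square-integrable function of $X_{ij}$ alone. By independence, $\ee Y_\pi=0$ unless $\pi$ is empty, which gives the formula for $\ee D_N$. Likewise, $\ee\,Y_\pi\overline{Y_\rho}=0$ as soon as some edge lies in only one of $G(\pi)$ and $G(\rho)$.

Now $G(\rho)=G(\pi)$ holds precisely when $\rho$ is obtained from $\pi$ by reversing some cycles of length at least $3$. In particular, $|\rho|=|\pi|$. Reversing $C$ conjugates $Y_C$, and disjoint cycles are independent. Hence
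$$
\sum_{\rho:\,G(\rho)=G(\pi)}\ee\,Y_\pi\overline{Y_\rho}=\prod_{C\text{ cycle of }\pi}\theta_{|C|}\,,
$$
where, by \eqref{moments} and because $\alpha\in\{1,2\}$,
\begin{gather*}
\theta_1=\ee X_{ii}^2=\alpha\,,\qquad \theta_2=\ee\big(1-|X_{ij}|^2\big)^2=\alpha+2\kappa\,,\\
\theta_\ell=\ee|Y_C|^2+\ee Y_C^2=1+(\alpha-1)^\ell=\alpha\qquad(\ell=|C|\ge3)\,.
\end{gather*}
Since $D_N(\nu)$ is real, we may multiply \eqref{expansion} at $\mu$ by the conjugate of \eqref{expansion} at $\nu$ and take expectations. This gives
$$
f_N(\mu,\nu)=\sum_{k=0}^N\binom Nk\,p_{N-k}(\mu)\,p_{N-k}(\nu)\sum_{\pi\in\mathfrak S_k}\ \prod_{C\text{ cycle of }\pi}\theta_{|C|}\,.
$$
The symmetric group $\mathfrak S_k$ has $k!/\prod_\ell(\ell^{m_\ell}m_\ell!)$ elements with $m_\ell$ cycles of length $\ell$ for each $\ell$. So the inner sum is $k!$ times the coefficient of $x^k$ in $\exp(\sum_{\ell\ge1}\theta_\ell x^\ell/\ell)=e^{\kappa x^2}(1-x)^{-\alpha}$, that is, $k!\,\gamma_k$.
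\end{proof}

From now on, $w:=1+\ii u$ with $u\in\rr$. Recall that the Airy function satisfies $\ai''(x)=x\ai(x)$ and
\begin{equation}\label{airy}
\ai(x)=\frac1{2\pi}\int_{\rr}\exp(\tfrac13w^3-xw)\,du\,.
\end{equation}
For real $x$, the integrand has modulus $e^{1/3-u^2-x}$, so $\ai(x)$ and $\ai'(x)$ are $\myo(e^{-x})$.

\begin{proof}[Proof of Proposition \ref{prop-hermite}]
For every $c\in\rr$,
$$
p_n(\lambda)=\frac1{\sqrt{2\pi}}\int_{\rr}(c+\ii y)^n\exp\big(\tfrac12(c+\ii y-\lambda)^2\big)\,dy\,.
$$
For $c=\lambda$, this follows from \eqref{defs} and the moments of the Gaussian distribution, and by Cauchy's theorem the integral does not depend on $c$. Take $n=N-k$, $\lambda=\mu_N=\sqrt N(2+\mu\eps^2)$ and $c+\ii y=\sqrt N(1+\eps w)$. Then $dy=N^{1/6}du$ and, since $N\eps^3=1$,
\begin{align*}
\tfrac12(c+\ii y-\lambda)^2&=\tfrac12N(1-\eps w+\mu\eps^2)^2\\
&=\tfrac12N+\mu N^{1/3}+\tfrac12\mu^2\eps-\mu w+N(\tfrac12\eps^2w^2-\eps w)\,.
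\end{align*}
Comparing with \eqref{A-def}, we find
\begin{equation}\label{A-int}
A_{N,k}(\mu)=\frac{e^{\mu^2\eps/2}}{2\pi}\int_{\rr}(1+\eps w)^{-k}\exp\big(Nh(\eps w)-\mu w\big)\,du\,,
\end{equation}
where $h(z):=\log(1+z)-z+\frac12z^2=\frac13z^3+\myo(z^4)$ as $z\to0$. If $k\eps\to t$, the integrand therefore tends pointwise to $\exp(\frac13w^3-(\mu+t)w)$.

To bound the integrand, note that $0<\eps\le1$, whence $|1+\eps w|\ge1+\eps\ge2^\eps$. Moreover,
$$
\log|1+\eps w|=\log(1+\eps)+\frac12\log\Big(1+\frac{\eps^2u^2}{(1+\eps)^2}\Big)
\le\eps-\frac{\eps^2}2+\frac{\eps^3}3+\frac{\eps^2u^2}{2(1+\eps)}\,.
$$
Adding $\re(\frac12\eps^2w^2-\eps w)=\frac12\eps^2-\frac12\eps^2u^2-\eps$ and multiplying by $N=\eps^{-3}$, we get
$$
N\re h(\eps w)\le\frac13-\frac{u^2}{2(1+\eps)}\le\frac13-\frac{u^2}4\qquad\text{for all }u\in\rr\,.
$$
Thus the integrand in \eqref{A-int} has modulus at most $2^{-k\eps}e^{1/3-\mu-u^2/4}$. This proves the first assertion. The second follows by dominated convergence and \eqref{airy}.
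\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-limit}]
Inserting \eqref{A-def} into \eqref{exact} yields
\begin{equation}\label{riemann}
c_N(\mu,\nu)\,f_N(\mu_N,\nu_N)=\eps\sum_{k=0}^N\eps^{\alpha-1}\gamma_k\,r_{N,k}\,A_{N,k}(\mu)\,A_{N,k}(\nu)\,,
\end{equation}
where
$$
r_{N,k}:=\frac{\sqrt{2\pi N}\,N^{N-k}e^{-N}}{(N-k)!}=\frac{\sqrt{2\pi N}\,(N/e)^N}{N!}\prod_{j=0}^{k-1}\Big(1-\frac jN\Big)\,.
$$
By Stirling's formula, $r_{N,k}$ is uniformly bounded and tends to $1$ when $N\to\infty$ with $k=\myo(N^{1/3})$. Also, $(1-x)^{-\alpha}=\sum_m(m+1)^{\alpha-1}x^m$ for $\alpha\in\{1,2\}$, so that
$$
\frac{\gamma_k}{(k+1)^{\alpha-1}}=\sum_{0\le j\le k/2}\frac{\kappa^j}{j!}\Big(1-\frac{2j}{k+1}\Big)^{\alpha-1}.
$$
This is at most $e^{|\kappa|}$ in modulus and tends to $e^\kappa$ as $k\to\infty$.

The right-hand side of \eqref{riemann} equals $\int_0^\infty F_N(t)\,dt$, where $F_N(t)$ is the summand with $k=\lfloor t/\eps\rfloor$, or zero if this $k$ exceeds $N$. Since $t-1\le k\eps\le t$, the preceding facts and Proposition~\ref{prop-hermite} show that $|F_N(t)|\le K'(1+t)\,4^{-t}$ with $K'$ independent of $N$ and $t$, and that
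$$
F_N(t)\longrightarrow e^\kappa\,t^{\alpha-1}\ai(\mu+t)\ai(\nu+t)\qquad\text{for every }t>0\,.
$$
Dominated convergence gives the first assertion. By Proposition~\ref{prop-exact}, passing to the covariance just removes the term $k=0$ from \eqref{riemann}, and that term is $\myo(\eps^\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-airy}]
The integrals are continuous in $(\mu,\nu)$, so we may assume that $d:=\mu-\nu\ne0$. Put $\varphi(t):=\ai(\mu+t)$, $\psi(t):=\ai(\nu+t)$ and
$$
W:=\varphi\psi'-\varphi'\psi\,,\qquad V:=(\mu+\nu+2t)\,\varphi\psi-2\varphi'\psi'\,.
$$
The Airy equation gives $W'=-d\,\varphi\psi$ and $V'=2\varphi\psi-d\,W$. Hence the functions
$$
U_1(t):=\mathbb A(\mu+t,\nu+t)=\frac Wd\,,\qquad U_2(t):=\mathbb B(\mu+t,\nu+t)=\frac V{d^2}+\frac{2W}{d^3}
$$
satisfy $U_1'=-\varphi\psi$ and $U_2'=-U_1$. Both decay exponentially as $t\to\infty$. Therefore
$$
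U_1(0)=\int_0^\infty\varphi\psi\,dt\,,\qquad U_2(0)=\int_0^\infty U_1\,dt=\int_0^\infty t\,\varphi\psi\,dt\,,
$$
the last step being an integration by parts.
\end{proof}

\end{document}
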